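\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\La}{\Lambda}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\by}[1]{\overset{#1}{=}}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Convention}[Theorem]{Convention}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\begin{frontmatter}
\title{A combinatorial model for the Ext algebra of parabolic Verma modules and the formality problem}
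\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the Ext-algebra of the parabolic Verma modules in the principal block of $\cO^\p$, including its $A_\infty$-structure, for every parabolic subalgebra $\p$ of every semisimple Lie algebra $\g$. It is the cohomology of a dg path algebra built from the Hasse diagram of the Bruhat order by a recursion of Kazhdan--Lusztig type. We deduce that the extensions between adjacent modules generate all others under the higher multiplications, and that the algebra is formal exactly when the Gabber--Joseph formula holds. All pairs $(\g,\p)$ with this property are listed. In particular, the non-formality conjecture of Klamt and Stroppel is true.
\end{abstract}
\end{frontmatter}

\section*{Introduction}

Since the work of Gabber and Joseph in 1981 \cite{GJ}, the dimensions of extensions between Verma modules have been compared with the coefficients of $R$-polynomials. The expectation that they agree was disproved by Boe \cite{Boe}. The dimensions are known for Hermitian symmetric pairs by Shelton \cite{She}, for $\mathfrak{sl}_4$ by Ko and Mazorchuk \cite{KM}, and in certain extreme degrees, see Barkley, Gaetz and Lam \cite{BGL}. In general one distinguishes \emph{expected} extensions from \emph{additional} ones \cite{KM}. Maltoni \cite{Mal} recently constructed a spectral sequence which detects some of the latter.

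The extensions form an algebra $E$, and its $A_\infty$-structure determines the derived category of the block. Klamt and Stroppel \cite{KS} studied it for the pair $(\mathfrak{gl}_{m+n},\mathfrak{gl}_m\oplus\mathfrak{gl}_n)$. They found quivers with relations for $n=1,2$, bounded the order of the higher multiplications, and conjectured that $E$ is in general not formal. Eberhardt and Stroppel \cite{ES} described the Yoneda product for all $\p$ by means of open Richardson varieties and raised the problem of finding a concrete dg model. For Grassmannians they constructed the underlying complexes and announced a multiplicative refinement.

Our main result (Theorem \ref{main}) is such a model for all $\g$ and all $\p$. It is easiest to state for ordinary Verma modules. Double every edge in the Hasse diagram of the Bruhat order. For each interval of length two, adjoin arrows whose differentials are certain explicit quadratic relations. Then run through the intervals of length $3,4,\dots$ and adjoin arrows which kill all cohomology of total degree at most two. The resulting dg algebra is quasi-isomorphic to the derived endomorphism algebra of the sum of the Verma modules. For general $\p$ the rule has to be refined in total degree two. The only input is the Bruhat order with the roots attached to its edges. As for Kazhdan--Lusztig polynomials the answer is a recursion, and we do not obtain a closed formula for the dimensions.

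The second part of the paper draws the consequences. The generation theorem (Theorem \ref{gen}) says that every extension arises by higher multiplications from extensions between adjacent modules. The ordinary product yields precisely the expected extensions, for which we get a quiver with relations in all types (Theorem \ref{quiver}). So the failure of the Gabber--Joseph formula and the failure of formality are the same phenomenon (Theorem \ref{crit}). Finally we decide both questions for every pair $(\g,\p)$ (Theorem \ref{class}). For simple $\g$ of rank at least three and $\p\ne\g$, the algebra is formal only if $G/P$ is a projective space, an odd-dimensional quadric, a variety of flags $V_1\subset V_2\subset\C^n$, or the variety of complete flags in $\C^4$.

The proof of the main theorem compares two degree estimates. Generators of a free model of $E$ are dual to extensions between dual Verma modules. This instance of Koszul duality is well known, see for example \cite{BK}. We observe that it places generators and cohomology in disjoint degrees, so that both are forced by the shorter intervals. The resulting truncation is analogous to the algorithm of Braden and MacPherson \cite{BM}. The generation theorem is a counterpart of the known fact that the Ext-algebra of the simple modules is generated by $\Ext^1$ as an $A_\infty$-algebra.

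\section{Preliminaries and category $\cO^\p$}

\subsection{Richardson varieties}
Let $\g$ be a complex semisimple Lie algebra with Cartan, Borel and parabolic subalgebras $\mathfrak t\subset\mathfrak b\subset\p$. Let $T\subset B\subset P$ be the corresponding subgroups of the adjoint group $G$, let $B^-$ be the opposite Borel subgroup and $W$ the Weyl group. Fix a dominant integral weight $\lambda_0$ whose stabilizer is the Weyl group of $P$, and put $\La=W\lambda_0$. Then $X=G/P$ is the closed orbit in the projective space of the simple module with highest weight $\lambda_0$. We identify $x\in\La$ with its weight line, a point of $X$.

Put $C_x=Bx$, $C^x=B^-x$ and $\ell(x)=\dim C_x$. The Bruhat order on $\La$ is given by $x\le y$ if $C_x\subset\overline{C_y}$. The \emph{length} of the interval $[x,y]$ is $d=d(x,y)=\ell(y)-\ell(x)$. If $d=1$ we write $x\lessdot y$. In this case $y=s_\beta x$ for a positive root $\beta$, and $x-y$ is a positive multiple of $\beta$. A simple reflection $s=s_\alpha$ is an \emph{ascent} of $x$ if $\langle x,\alpha^\vee\rangle>0$, and a \emph{descent} if $\langle x,\alpha^\vee\rangle<0$.

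The open Richardson variety $R_{x,y}=C^x\cap C_y$ is empty unless $x\le y$. If $x\le y$ it is smooth and irreducible of dimension $d$. The following facts are standard, cf.\ \cite{Deo}.

\begin{Lemma}\label{rec}
Let $x\le y$, and in (1)--(3) let $s$ be a descent of $y$.
\begin{enumerate}
\item[(1)] If $s$ is a descent of $x$, then $R_{x,y}\cong R_{sx,sy}$.
\item[(2)] If $sx=x$, then $R_{x,y}\cong\C\times R_{x,sy}$.
\item[(3)] If $s$ is an ascent of $x$, there is a regular function $c$ on $R_{x,y}$ with $\{c\neq0\}\cong\C^*\times R_{x,sy}$ and $\{c=0\}\cong\C\times R_{sx,sy}$.
\item[(4)] If $s$ is an ascent of $x$ and $sy=y$, then $R_{x,y}\cong\C\times R_{sx,y}$.
\item[(5)] If $y\in Lx$ for a standard Levi subgroup $L$, then $R_{x,y}$ is the Richardson variety of $x,y$ in the flag variety $Lx$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $e(c)$ be the positive root subgroup of $s$. The map $(c,g)\mapsto e(c)\dot sg$ is an isomorphism $\C\times C_{sy}\to C_y$, and $e(\C)$ preserves $C_{sy}$. In (2) the cell $C^x$ is stable under $e(\C)$ and $\dot s$. In (3) use $e(c)\dot s\in B^-e(-1/c)$ for $c\ne0$, and $\dot s^{-1}C^x=e(\C)C^{sx}\cong\C\times C^{sx}$ for $c=0$. In (1) the same identity, applied to $sx$, shows that both varieties are the quotient of $e(\C)C^x\cap C_y$ by $e(\C)$. Exchanging $B$ and $B^-$ in (2) gives (4). For (5), all weights occurring in a point of $R_{x,y}$ lie between $y$ and $x$ in the dominance order. So the point is fixed by the connected centre of $L$, and the fixed points in $C_y$ and $C^x$ form the cells of $Lx$.
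\end{proof}

Cohomology is taken with complex coefficients. By the lemma and induction, $H^k(R_{x,y})$ has only even weights. Let $H^{k,w}$ be its graded piece of weight $2w$. By smoothness it vanishes unless $k\le 2w\le 2k$. Put
\[
r_{x,y}(t)=\sum_{k,w}(-1)^{k-w}\dim H^{k,w}(R_{x,y})\,t^w .
\]
The Gysin sequence gives, in the cases (1), (2), (3) respectively,
\begin{equation}\label{rrec}
r_{x,y}=r_{sx,sy},\qquad r_{x,y}=r_{x,sy},\qquad r_{x,y}=(1+t)\,r_{x,sy}-t\,r_{sx,sy}.
\end{equation}
Hence $q^dr_{x,y}(-1/q)$ is the parabolic $R$-polynomial which counts the $\mathbb F_q$-points of $R_{x,y}$.

\subsection{The principal block}
We use the following results from \cite[Sections 3 and 4]{BGS} and \cite{ADL}. The principal block $\cO_0^\p$ is equivalent to the category of perverse sheaves on $X$ constructible along the cells $j_x\colon C_x\to X$. This extends to an equivalence of $D^b(\cO_0^\p)$ with the corresponding constructible derived category. The parabolic Verma modules $M(x)$, $x\in\La$, correspond to the sheaves $j_{x!}\C[\ell(x)]$. They have simple heads $L(x)$ and projective covers $P(x)$.

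The block is the module category of a Koszul algebra $A$, with a graded duality $\vee$ fixing the simple modules. The minimal projective resolution $P_\bullet(x)$ of $M(x)$ is linear. Finally, $\Ext(M(x),M(y)^\vee)$ is zero for $x\ne y$, and is $\C$ in degree zero for $x=y$.

\section{The Ext algebra}

Consider the dg algebra
\[
\A=\bigoplus_{x,y\in\La}\A(x,y),\qquad \A(x,y)=\Hom_A(P_\bullet(x),P_\bullet(y)),
\]
with products written from left to right. Its cohomology is the algebra $E$ with $E(x,y)=\Ext(M(x),M(y))$. We have $E(x,x)=\C$, and $E(x,y)=0$ unless $x\le y$. Let $S=\bigoplus_xE(x,x)$.

An element of $\A$ has \emph{bidegree} $(a,b)$ if it has cohomological degree $a$ and its matrix entries are elements of degree $b$ in $A$. Equivalently, $b-a$ is its internal degree. We call $a+b$ the \emph{total degree}. The differential $\partial$ has bidegree $(1,1)$. By the parity of Kazhdan--Lusztig polynomials, $a+b\equiv d(x,y)$ modulo $2$ on $\A(x,y)$.

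\begin{Convention}
Signs are computed for the shifted complexes $P_\bullet(x)[-\ell(x)]$, which correspond to the sheaves $j_{x!}\C$. So the parity of an element is the parity of $b$. This choice has no influence on formality.
\end{Convention}

The next theorem is the product formula of \cite{ES} together with the comparison of gradings given there. We have applied Poincar\'e duality to pass from compactly supported cohomology to homology.

\begin{Theorem}[\cite{ES}]\label{ES}
Hyperbolic localization gives isomorphisms $E(x,y)\cong H_*(R_{x,y})$, under which
\[
E^{a,b}(x,y)\cong H^{k,w}(R_{x,y})^*,\qquad k=d-a,\quad 2w=k+b.
\]
The Yoneda product is the push-forward along a $T$-equivariant open embedding $R_{x,z}\times R_{z,y}\to R_{x,y}$.
\end{Theorem}

Thus $E^{a,b}(x,y)=0$ unless $a,b\ge0$ and $a+b\le d$. We call $(d-a-b)/2=k-w$ the \emph{defect}. As in \cite{KM}, extensions of defect zero are \emph{expected} and those of positive defect are \emph{additional}.

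The action of $T$ on $R_{x,y}$ gives, for $h\in\mathfrak t=H_1(T)$, an operator $D_h$ on $E(x,y)$ of bidegree $(-1,1)$. These operators anticommute, and by Theorem \ref{ES} they are odd derivations of $E$. The quotient $f$ of the homogeneous coordinates of weights $x$ and $y$ is an invertible function on $R_{x,y}$ with $f(\tau g)=(x-y)(\tau)f(g)$ for $\tau\in T$. So the cap product $\delta$ with $d\log f/2\pi i$ satisfies
\begin{equation}\label{homotopy}
\delta D_h+D_h\delta=(x-y)(h)\quad\text{on }E(x,y).
\end{equation}
We put $D=D_{\rho^\vee}$. For $x<y$ the number $(x-y)(\rho^\vee)$ is the height $\operatorname{ht}(x-y)>0$.

If $x\lessdot y$, then $R_{x,y}\cong\C^*$. In this case $E(x,y)$ has a basis consisting of the class $p_{xy}$ of a point, of bidegree $(1,0)$, and the class $\theta_{xy}$ of bidegree $(0,1)$ defined by
\begin{equation}\label{edge}
D_hp_{xy}=(x-y)(h)\,\theta_{xy}.
\end{equation}

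\begin{Lemma}\label{van}
Let $x<y$ and $d=d(x,y)$.
\begin{enumerate}
\item[(1)] $E^{a,0}(x,y)=0$ for $a\neq d$.
\item[(2)] If $d\ge2$, then $E(x,y)$ is concentrated in total degrees $\ge2$.
\item[(3)] If $d\ge3$, then $E^{2,0}(x,y)=0$ and $D\colon E^{1,1}(x,y)\to E^{0,2}(x,y)$ is bijective. If moreover $\p=\mathfrak b$, both spaces vanish.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (1) says that the lowest weight piece $W_kH^k(R_{x,y})$ vanishes for $k>0$. We prove this for all $x\le y$ by induction on $\ell(y)$. Only case (3) of Lemma \ref{rec} needs an argument. With $U=\{c\ne0\}$ and $Z=\{c=0\}$ we have the exact sequence
\[
W_{k-2}H^{k-2}(Z)\to W_kH^k(R_{x,y})\to W_kH^k(U).
\]
By induction the last term is zero, and so is the first unless $k=2$. For $k=2$ the image is spanned by the class of $Z$. This class is zero, since $Z$ is empty or irreducible and is the zero set of a function.

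By \eqref{homotopy} the complex $(E(x,y),D)$ is exact. In total degrees one and two it reads
\[
0\to E^{1,0}\to E^{0,1}\to0,\qquad 0\to E^{2,0}\to E^{1,1}\to E^{0,2}\to0.
\]
Together with (1) this gives (2) and the first assertion of (3). For $\p=\mathfrak b$ every homomorphism $M(x)\to M(y)$ is a multiple of the inclusion, which has bidegree $(0,d)$, see \cite[Section 2]{KM}. So $E^{0,2}(x,y)=0$.
\end{proof}

\section{The dg algebra via the Hasse diagram}

\subsection{Free models}
\begin{Def}
A \emph{free model} of $\A$ is a quasi-isomorphism $\M\to\A$ of bigraded dg algebras over $S$ of the following kind. The algebra $\M$ is the path algebra of a finite quiver with vertex set $\La$ and with homogeneous arrows $x\to y$ only for $x<y$. The differential of each arrow is a combination of paths consisting of at least two arrows.
\end{Def}

We write $V(x,y)$ for the span of the arrows $x\to y$ and call $d(x,y)$ their length. Let $\M_d$ be the dg subalgebra generated by $S$ and the arrows of length at most $d$. Free models exist by induction on $d$: for $d(x,y)=d$, take for $V(x,y)$ the cohomology of the cone of $\M_{d-1}(x,y)\to\A(x,y)$. We fix one.

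\begin{Prop}\label{key}
For $x<y$ we have $V^{a,b}(x,y)\cong E^{1-a,1-b}(x,y)^*$. If $d=d(x,y)\ge2$, there is an exact sequence
\begin{equation}\label{ses}
0\to V(x,y)\xrightarrow{\ \partial\ }H(\M_{d-1}(x,y))\to E(x,y)\to0 .
\end{equation}
\end{Prop}
\begin{proof}
The modules $M(x)$ and their shifts generate the bounded derived category of graded $A$-modules. So $\operatorname{RHom}(\bigoplus_xM(x),-)$ embeds this category fully faithfully into the derived category of bigraded dg $\M$-modules. It sends $M(x)^\vee$ to a module whose cohomology is one-dimensional, sitting at the vertex $x$ in bidegree $(0,0)$. As the quiver has no oriented cycles, this module is quasi-isomorphic to the simple module $S_x$.

The module $S_y$ is resolved by the cone of the multiplication map
\[
\bigoplus_z\M(-,z)\otimes V(z,y)\to\M(-,y).
\]
Apply $\Hom(-,S_x)$. Since $\partial$ has no linear part, we find that $\Ext(S_y,S_x)$ is dual to $V(x,y)$, an arrow of bidegree $(a,b)$ contributing to bidegree $(1-a,1-b)$. On the other hand $\Ext(M(y)^\vee,M(x)^\vee)\cong E(x,y)$ as bigraded spaces, by the duality. This proves the first claim.

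Now $\M(x,y)/\M_{d-1}(x,y)=V(x,y)$, with zero differential. Let $d\ge2$. By Lemma \ref{van}(2), $E(x,y)$ lives in total degrees $\ge2$, and therefore $V(x,y)$ lives in total degrees $\le0$. So the map $E(x,y)\to V(x,y)$ in the long exact sequence is zero.
\end{proof}

\begin{Lemma}\label{lift}
The operator $D$ on $E$ is induced by an $S$-linear odd derivation of $\M$ of bidegree $(-1,1)$ which anticommutes with $\partial$. We denote it again by $D$.
\end{Lemma}
\begin{proof}
The dg algebra $\M$ is quasi-isomorphic to the derived endomorphism algebra of $F=\bigoplus_xj_{x!}\C$. Let $\alpha,\pi\colon\C^*\times X\to X$ be the action through $\rho^\vee$ and the projection. Then $\alpha^*F=\pi^*F$. The cochain algebra of $\C^*$ is quasi-isomorphic to $\C[\varepsilon]$, with $\varepsilon$ of cohomological degree one and $\varepsilon^2=0$. Pull-back along $\alpha$, followed by the K\"unneth isomorphism, therefore defines a morphism $\M\to\C[\varepsilon]\otimes\M$ in the homotopy category of dg algebras over $S$. Setting $\varepsilon=0$ corresponds to restriction to $\{1\}\times X$ and gives the identity.

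Since $\M$ is cofibrant and $\C[\varepsilon]\otimes\M\to\M$ is surjective, the morphism is represented by a homomorphism of the form $\mathrm{id}+\varepsilon D'$. This means that $D'$ is an odd derivation anticommuting with $\partial$.

The isomorphism in Theorem \ref{ES} is composed of adjunction, base change and hyperbolic localization. These commute with the base change to $\C^*\times X$, and with the automorphism of $\C^*\times X$ over $\C^*$ given by the action. So $\alpha^*$ corresponds to the coaction of $H^*(\C^*)$ on $H_c^*(R_{x,y})$. Hence $D'$ induces $D$, after replacing $\varepsilon$ by $-\varepsilon$ if necessary. Now take the component of $D'$ of bidegree $(-1,1)$.
\end{proof}

\subsection{Intervals of length two}
For a chain $x\lessdot z\lessdot y$ we abbreviate $p_{xz}\otimes\theta_{zy}$ by $p\theta$, and so on. Primes refer to a second chain $x\lessdot z'\lessdot y$.

\begin{Lemma}\label{two}
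Let $d(x,y)=2$. There are one or two elements strictly between $x$ and $y$, and $E(x,y)$ is the quotient of $\bigoplus_{x\lessdot z\lessdot y}E(x,z)\otimes E(z,y)$ by the following relations. If there is one such element, they are
\begin{equation}\label{rel1}
\theta p=p\theta,\qquad\theta\theta=0 .
\end{equation}
If there are two, then $x-z'=\kappa(x-z)+\mu(z-y)$ for unique scalars $\kappa,\mu$, and the relations are
\begin{equation}\label{rel2}
\begin{aligned}
pp&=p'p', & \theta p&=\kappa\,\theta'p'+(1-\kappa)\,p'\theta',\\
\theta\theta&=(\kappa-\mu)\,\theta'\theta',\qquad & p\theta&=\mu\,\theta'p'+(1-\mu)\,p'\theta'.
\end{aligned}
\end{equation}
\end{Lemma}
\begin{proof}
Let $m$ be the number of intermediate elements. The middle term of \eqref{ses} is the direct sum in the statement and has dimension $4m$. So the product is surjective and $\dim E(x,y)=2m$.

Put $\xi_1=x-z$ and $\xi_2=z-y$. These are multiples of distinct positive roots, so they are linearly independent. By \eqref{edge},
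\begin{equation}\label{DD}
D_h(pp)=\xi_1(h)\,\theta p+\xi_2(h)\,p\theta,\qquad D_hD_{h'}(pp)=(\xi_1\wedge\xi_2)(h,h')\,\theta\theta .
\end{equation}
Hence $pp$ generates $E(x,z)\otimes E(z,y)$ under the operators $D_h$. Its image in $E(x,y)$ is the class $o$ of a point, for every $z$. So all the spaces $E(x,z)\otimes E(z,y)$ have the same image, which must be $E(x,y)$. In particular $m\le2$.

If $m=2$, both product maps are bijective. The kernel of $h\mapsto D_ho$ is then the annihilator of $\xi_1,\xi_2$, and also that of $x-z',z'-y$. This gives $\kappa$ and $\mu$, and $z'-y=(1-\kappa)\xi_1+(1-\mu)\xi_2$. Comparing \eqref{DD} for the two chains yields \eqref{rel2}.

If $m=1$, then $o$ and $Do$ form a basis of $E(x,y)$, so $\theta\theta=0$. By \eqref{homotopy} we have $\delta D_ho=(x-y)(h)o$, so $D_ho=0$ whenever $(\xi_1+\xi_2)(h)=0$. By \eqref{DD} this means $\theta p=p\theta$.

In both cases we have found $2m$ independent relations, so there are no others.
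\end{proof}

\subsection{The model}
\begin{Construction}\label{con}
Let $\T_1$ be the path algebra of the quiver with vertex set $\La$ and two arrows $p_{xy},\theta_{xy}$, of bidegrees $(1,0)$ and $(0,1)$, for each $x\lessdot y$. We call this quiver the \emph{doubled Hasse diagram}. Put $\partial=0$ and define an odd derivation $D$ by $Dp_{xy}=\operatorname{ht}(x-y)\,\theta_{xy}$ and $D\theta_{xy}=0$.

Let $d\ge2$ and suppose that $(\T_{d-1},\partial,D)$ is defined. For each interval $[x,y]$ of length $d$ put $N=H(\T_{d-1}(x,y))$. Define a subspace $K\subset N$ as follows. For $d=2$ it is spanned by the relations \eqref{rel1} or \eqref{rel2}. For $d\ge3$ it is
\begin{equation}\label{K}
K=\bigoplus_{a+b\le1}N^{a,b}\ \oplus\ N^{2,0}\ \oplus\ \ker\bigl(D\colon N^{1,1}\to N^{0,2}\bigr).
\end{equation}
Choose homogeneous cycles $\zeta$ representing a basis of $K$. For each of them adjoin an arrow $g\colon x\to y$ with $\partial g=\zeta$. Doing this for all intervals of length $d$ gives $\T_d$. Extend $D$ as a derivation of bidegree $(-1,1)$ by choosing elements $Dg\in\T_d(x,y)$ with $\partial Dg=-D\zeta$. Finally put $\T=\T_d$ for large $d$.
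\end{Construction}

\begin{Theorem}[Main Theorem]\label{main}
Let $\g$ and $\p$ be arbitrary. Every step of Construction \ref{con} can be carried out, and for all choices $\T$ is a free model of $\A$. In particular,
\[
\Ext(M(x),M(y))\cong N/K\qquad\text{for }d(x,y)\ge2.
\]
If $\p=\mathfrak b$, then \eqref{K} reduces to $K=\bigoplus_{a+b\le2}N^{a,b}$, and $D$ is not needed.
\end{Theorem}
\begin{proof}
We construct by induction on $d$ an isomorphism $\phi\colon\T_d\to\M_d$ of bigraded dg algebras and a $\phi$-derivation $\eta\colon\T_d\to\M_d$ of bidegree $(-2,0)$, both linear over $S$, such that
\begin{equation}\label{eta}
D\phi-\phi D=\partial\eta-\eta\partial .
\end{equation}
For $x\lessdot y$ we have $\M(x,y)=E(x,y)$. So for $d=1$ we send $p_{xy}$ and $\theta_{xy}$ to the classes of the same name and take $\eta=0$.

Let $d\ge2$ and $d(x,y)=d$. The map $\phi$ on $\T_{d-1}$ identifies $N$ with the middle term of \eqref{ses}. By \eqref{eta} and Lemma \ref{lift}, the resulting surjection $\psi\colon N\to E(x,y)$ commutes with $D$.

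\emph{Step 1: $\ker\psi=K$.} For $d=2$ this is Lemma \ref{two}. Let $d\ge3$. By Proposition \ref{key} we have exact sequences
\[
0\to E^{2-a,2-b}(x,y)^*\to N^{a,b}\xrightarrow{\ \psi\ }E^{a,b}(x,y)\to0 .
\]
We apply Lemma \ref{van}. If $a+b\le1$ or $(a,b)=(2,0)$, the right term is zero. If $a+b\ge3$ or $(a,b)=(0,2)$, the left term is zero. If $a+b=2$ and one of $a,b$ is negative, both are zero.

There remains $\nu\in N^{1,1}$. Since $D$ is injective on $E^{1,1}(x,y)$ and $\psi$ is injective on $N^{0,2}$,
\[
\psi\nu=0\iff D\psi\nu=0\iff\psi D\nu=0\iff D\nu=0 .
\]
So $\ker\psi=K$. For $\p=\mathfrak b$ both outer terms vanish whenever $a+b=2$, which proves the last assertion of the theorem.

\emph{Step 2: extension of $D$.} By Step 1 the space $K$ is stable under $D$. So each $D\zeta$ is a boundary in $\T_d$, and the elements $Dg$ exist.

\emph{Step 3: extension of $\phi$.} By Step 1 and \eqref{ses} we can write $\phi\zeta=\partial(v+w)$ with $v\in V(x,y)$ and $w\in\M_{d-1}(x,y)$, both homogeneous. The elements $v$ obtained in this way form a basis of $V(x,y)$. Put $\phi g=v+w$. Then $\phi\colon\T_d\to\M_d$ is an isomorphism of dg algebras.

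\emph{Step 4: extension of $\eta$.} Put $c=D\phi g-\phi Dg+\eta\zeta\in\M(x,y)$. By \eqref{eta} for $\zeta$,
\[
\partial c=-(D\phi-\phi D)\zeta+\partial\eta\zeta=0 .
\]
The cycle $c$ has the same total degree as $v$, which is at most zero. By Lemma \ref{van}(2) it is a boundary in $\M(x,y)=\M_d(x,y)$. Choose $\eta g$ with $\partial\eta g=c$. Then \eqref{eta} holds on $g$. Both sides of \eqref{eta} are $\phi$-derivations, so it holds on all of $\T_d$.
\end{proof}

\section{The $A_\infty$-structure on $E$}

By a \emph{minimal model} we mean an $A_\infty$-structure $(m_n)$ on $E$ with $m_1=0$ and $m_2$ the Yoneda product, together with a quasi-isomorphism to $\A$ lifting the identity, see \cite{Kel}. By Theorem \ref{main} one can be computed from $\T$ by homotopy transfer. The algebra is \emph{formal} if there is a minimal model with $m_n=0$ for all $n\ge3$.

We do not require minimal models to respect the second grading. As usual we take them strictly unital and linear over $S$. This does not change the notion of formality. Indeed, a chain of quasi-isomorphisms between $\A$ and $E$ identifies their dg categories of perfect modules, and hence the full subcategories on the summands cut out by the vertices.

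\begin{Theorem}[Generation Theorem]\label{gen}
Fix any minimal model. If $d(x,y)\ge2$, every element of $E(x,y)$ is a sum of elements $m_n(e_1,\dots,e_n)$ with $n\ge2$, $e_i\in E(x_{i-1},x_i)$ and $x=x_0<\dots<x_n=y$. Consequently the classes $p$ and $\theta$ generate $E$ over $S$ as an $A_\infty$-algebra.
\end{Theorem}
\begin{proof}
Let $f\colon E\to\M$ be an $A_\infty$-quasi-isomorphism. It induces a quasi-isomorphism of the reduced bar constructions over $S$. Since $\M$ is free, the cohomology of its reduced bar construction is identified with $V$, by projecting to words with one letter and then to their linear part.

For $e\in E(x,y)$ the word $[e]$ is a cycle, and its image is $[f_1e]$. The linear part of the cycle $f_1e$ is zero, because the map $E(x,y)\to V(x,y)$ vanishes by Proposition \ref{key}. So $[e]$ is a boundary. The one-letter component of this equation is the first claim. The second follows by induction on $d(x,y)$.
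\end{proof}

\begin{Theorem}\label{quiver}
The subalgebra of $E$ generated by $S$ and the classes $p,\theta$ is the space of all expected extensions. It is the path algebra of the doubled Hasse diagram modulo the relations \eqref{rel1} and \eqref{rel2}.
\end{Theorem}
\begin{proof}
The defect is an algebra grading on $\T$, and $\partial$ lowers it by one. By Proposition \ref{key}, an arrow of length $d$ dual to an extension of total degree $\sigma$ has defect $(d+\sigma)/2-1$. This equals $0$ for $d=1$ and $1$ for $d=2$. For $d\ge3$ it is at least $2$, since $\sigma\ge2$ and $d+\sigma$ is even. So the cohomology of $\T$ in defect zero is the quotient of $\T_1$ by the differentials of the arrows of length two.
\end{proof}

When $X$ is a projective space, the relations \eqref{rel1} are those found in \cite[Section 5]{KS} for $n=1$.

\begin{Theorem}[Formality Criterion]\label{crit}
The following are equivalent.
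\begin{enumerate}
\item[(1)] $E$ is formal.
\item[(2)] $E$ is generated as an ordinary algebra by $S$ and the classes $p,\theta$.
\item[(3)] All extensions are expected.
\item[(4)] The Gabber--Joseph formula $r_{x,y}(t)=\sum_k\dim\Ext^{d-k}(M(x),M(y))\,t^k$ holds for all $x\le y$.
\item[(5)] $E$ is Koszul with respect to the total degree.
\end{enumerate}
\end{Theorem}
The implications from (3) to (4) and (5) go back to \cite{DM} and \cite{KM}.
\begin{proof}
Theorem \ref{gen} gives (1)$\Rightarrow$(2), and Theorem \ref{quiver} gives (2)$\Leftrightarrow$(3).

Assume (3). The projection of $\T$ onto its cohomology in defect zero is then a quasi-isomorphism $\T\to E$, which proves (1). Moreover the total degree on $E(x,y)$ is $d(x,y)$, and the arrows of length $d$ have defect $d-1$. Since $\T$ is a minimal free resolution of $E$, the space $\operatorname{Tor}^E_d(S,S)$ is concentrated in degree $d$. This proves (5). Conversely, a Koszul algebra is generated in degree one, so (5) implies (2) by Lemma \ref{van}(2).

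Finally, the right side of the formula in (4) minus the left side is
\[
\sum_{k>w}\dim H^{k,w}(R_{x,y})\,\bigl(t^k-(-1)^{k-w}t^w\bigr).
\]
If there are additional extensions, the largest $k$ that occurs contributes a positive leading coefficient. Hence (3)$\Leftrightarrow$(4).
\end{proof}

\begin{Example}
Let $X$ be the Grassmannian of planes in $\C^4$ and $[x,y]$ the whole poset. Then $R_{x,y}\cong GL_2(\C)$, so $E(x,y)$ has a basis in bidegrees $(4,0)$, $(3,1)$, $(1,1)$ and $(0,2)$. The last two classes have defect one. The proper subintervals have length at most three, so by Lemma \ref{van}(2) they carry only expected extensions. In a bigraded minimal model $m_n$ raises the defect by $n-2$. By Theorem \ref{gen} both classes are therefore sums of values of $m_3$.
\end{Example}

\section{The formal cases}

Call $X$ \emph{pure} if the conditions of Theorem \ref{crit} hold. By the K\"unneth formula a product is pure if and only if its factors are. So we may assume that $\g$ is simple and $\p\ne\g$. In the classical types we write weights in the usual coordinates, as words, with $\bar a=-a$. Only the stabilizer of $\lambda_0$ matters.

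\begin{Theorem}[Classification Theorem]\label{class}
The algebra $E$ is formal if and only if, up to a diagram automorphism, one of the following holds.
\begin{enumerate}
\item[(a)] $\g$ has rank at most two.
\item[(b)] $\g$ has type $A_n$, $B_n$ or $C_n$, and $\p$ belongs to $\lambda_0=10\dots0$. Then $X$ is a projective space or an odd-dimensional quadric.
\item[(c)] $\g$ has type $A_n$, and $\p$ belongs to $\lambda_0=210\dots0$.
\item[(d)] $\g=\mathfrak{sl}_4$ and $\p=\mathfrak b$.
\end{enumerate}
In these cases Theorem \ref{quiver} describes all of $E$. In all other cases the Gabber--Joseph formula fails.
\end{Theorem}

As a special case we obtain the conjecture stated at the end of \cite{KS}.

\begin{Cor}
The algebra $E^n_m$ of the pair $(\mathfrak{gl}_{m+n},\mathfrak{gl}_m\oplus\mathfrak{gl}_n)$ is formal if and only if $\min(m,n)\le1$.
\end{Cor}

\subsection{Purity in the cases (a)--(d)}
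In (a) and (b) all Kazhdan--Lusztig polynomials of $X$ are trivial. So $P(z)$ occurs in $P_\bullet(x)$ only in position $d(x,z)$. Inverting this matrix of multiplicities and using BGG reciprocity, $L(z)$ occurs in $M(y)$ only in degree $d(z,y)$. Hence the complex $\Hom(P_\bullet(x),M(y))$ is concentrated in total degree $d(x,y)$, and $X$ is pure. In case (d) the Gabber--Joseph formula is a theorem of Ko and Mazorchuk \cite[Section 6]{KM}.

In case (c), $X$ consists of the flags $V_1\subset V_2\subset\C^{n+1}$. We show by induction on $\ell(y)+d(x,y)$ that $H^*(R_{x,y})$ has only classes of defect zero. By Lemma \ref{rec} we may assume that every descent $s$ of $y$ is an ascent of $x$ with $sx\le sy$, and that no ascent of $x$ fixes $y$.

Let the entries $2,1$ have positions $i,j$ in $x$ and $k,l$ in $y$. Then $i\le k$. If $i=k$, then $V_1=\C e_i$ and $R_{x,y}$ is a Richardson variety of a projective space. Let $i<k$. The descent $s=s_{k-1}$ of $y$ is an ascent of $x$, so $k-1\in\{i,j\}$. The value $k-1=i$ would give $sx\not\le sy$. Hence $j=k-1>i$. The ascent $s_i$ of $x$ moves $y$, so $l\in\{i,i+1\}$.

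If $l=j$, then $R_{x,y}$ is a Richardson variety for $\mathfrak{sl}_3$ by Lemma \ref{rec}(5), and (a) applies. If $l<j$, then $V_2$ is spanned by a vector with support exactly $\{i,l\}$ and a vector with support exactly $\{j,j+1\}$. The line $V_1$ is any line in $V_2$ containing neither vector. So $R_{x,y}$ is a torus, and the induction is complete.

\subsection{The minimal impure cases}
Put $u=1+t$ and $v=1+t+t^2=u^2-t$.

\begin{Lemma}\label{neg}
$X$ is not pure for the weights $1100$ and $2110$ in type $A_3$, for $32100$ in type $A_4$, and for $111$, $110$, $211$, $210$, $221$ in types $B_3$ and $C_3$.
\end{Lemma}
\begin{proof}
By Theorem \ref{crit}(4) it suffices to find a polynomial $r_{x,y}$ with a negative coefficient. We write $[x|y]=r_{x,y}$, and $\by{i}$ for an application of \eqref{rrec} with $s=s_i$. In types $B_3$ and $C_3$ the reflection $s_3$ changes the sign of the last entry. In the order of the statement we find
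\begin{align*}
[1100|0011]&\by2u[1100|0101]-t[1010|0101]=u\cdot u-t\cdot u^2,\\
[2110|0112]&\by1u[2110|1012]-t[1210|1012]=u\cdot u^2-t\cdot uv,\\
[23100|00132]&\by2u[23100|01032]-t[21300|01032]=u\cdot u^3-t\cdot u^2v,\\
[11\bar1|\bar1\bar11]&\by2u[11\bar1|\bar11\bar1]-t[1\bar11|\bar11\bar1]=u\cdot u-t\cdot u^2,\\
[101|0\bar1\bar1]&\by3u[101|0\bar11]-t[10\bar1|0\bar11]=u\cdot u-t\cdot u^2,\\
[211|\bar11\bar2]&\by1u[211|1\bar1\bar2]-t[121|1\bar1\bar2]=u\cdot u^2-t\cdot uv,\\
[201|\bar10\bar2]&\by1u[201|0\bar1\bar2]-t[021|0\bar1\bar2]=u\cdot u^2-t\cdot uv,\\
[22\bar1|\bar2\bar21]&\by2u[22\bar1|\bar21\bar2]-t[2\bar12|\bar21\bar2]=u\cdot u^2-t\cdot u^3 .
\end{align*}
All eight polynomials have leading coefficient $-1$. Here we have used
\begin{align*}
[32100|10302]&\by4[32100|10320]\by2u[32100|13020]-t[31200|13020]\\
&=u^4-tu^2=u^2v,\\
[23100|01032]&\by1[32100|10032]\by3u[32100|10302]-t[32010|10302]\\
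&=u^3v-tu^4=u^3,\\
[211|1\bar1\bar2]&\by3u[211|1\bar12]-t[21\bar1|1\bar12]=u^3-tu^2=u^2,\\
[201|0\bar1\bar2]&\by3u[201|0\bar12]-t[20\bar1|0\bar12]=u^3-tu^2=u^2,\\
[22\bar1|\bar21\bar2]&\by1[22\bar1|1\bar2\bar2]\by3[221|1\bar22]\by2u[221|12\bar2]-t[212|12\bar2]\\
&=u^3-tu^2=u^2 .
\end{align*}
Every other entry reduces, by steps of \eqref{rrec} with a single non-zero term, either to $[x|x]=1$ or to an interval of length three in a dihedral group. The latter has the value $u\cdot u^2-tu=uv$.
\end{proof}

\begin{Lemma}\label{lef}
$G/B$ is not pure in types $A_4$, $B_3$, $C_3$ and $D_4$.
\end{Lemma}
\begin{proof}
Open Richardson varieties in $G/B$ satisfy the curious Lefschetz theorem \cite{GLS}, see also \cite{LS}. For a variety $R$ of dimension $8$ it provides a class $\gamma\in H^{2,2}(R)$ such that $\gamma^2\colon H^{2,2}(R)\to H^{6,6}(R)$ is bijective. So $\dim H^{2,2}\le\dim H^{4,4}$. If $X$ is pure, the coefficient of $t^2$ in $r_{x,y}$ is thus at most that of $t^4$ whenever $d(x,y)=8$.

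We identify $\La$ with $W$ and compute in the Hecke algebra with generators $\sigma_i$ satisfying $\sigma_i^2=\xi\sigma_i+1$. Let $\tau$ be the coefficient of $1$ in the basis $(\sigma_w^{-1})_{w\in W}$. This is a trace, and $\tau(h\sigma_i)=\xi\tau(h)$ if $h$ lies in the subalgebra generated by the other $\sigma_j$. Moreover $\tau(\sigma_y\sigma_x^{-1})=\widetilde R_{x,y}(\xi)$ is the normalized $R$-polynomial \cite[Chapter 5]{BB}. Comparing its recursion with \eqref{rrec} shows that
\[
\tau(\sigma_y)=\sum_jc_j\,\xi^{\ell(y)-2j}\quad\Longrightarrow\quad r_{e,y}=\sum_jc_j(-t)^ju^{\ell(y)-2j}.
\]
We abbreviate $\tau(\sigma_{i_1}\cdots\sigma_{i_k})$ by $\langle i_1\dots i_k\rangle$.

Let $\pi$ be a product of $k$ distinct commuting generators, none of which commutes with $\sigma_2$. Writing the last factor as $\sigma_2=\xi+\sigma_2^{-1}$ gives
\begin{equation}\label{star}
\tau(\pi\sigma_2\pi\sigma_2)=\xi^2\tau(\pi^2)+\tau(\pi\sigma_2\pi\sigma_2^{-1})=\xi^2(\xi^2+1)^k+\xi^{2k}.
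\end{equation}
The last summand is an $\widetilde R$-polynomial whose recursion has a single non-zero term in each of its $2k$ steps.

In type $D_4$, with central node $2$, formula \eqref{star} gives
\[
\langle13421342\rangle=\xi^8+4\xi^6+3\xi^4+\xi^2 .
\]
In type $A_4$ we obtain the same polynomial:
\begin{align*}
\langle21324312\rangle&=\xi\langle2132312\rangle=\xi\langle2123212\rangle=\xi^2\langle212212\rangle\\
&=\xi^3\langle21212\rangle+\xi^2\langle2112\rangle=\xi^4(\xi^4+3\xi^2+1)+\xi^2(\xi^2+1)^2 .
\end{align*}
In types $B_3$ and $C_3$, using \eqref{star} for $k=2$ and $k=1$,
\begin{align*}
\langle23212321\rangle&=\langle31213121\rangle=\langle11321132\rangle\\
&=\xi^2\langle132132\rangle+(2\xi^2+1)\langle3232\rangle=\xi^8+5\xi^6+6\xi^4+2\xi^2 .
\end{align*}
The three words we started from are reduced of length $8$. The coefficients of $t^2$ and $t^4$ in $r_{e,y}$ are $28-6c_1+c_2$ and $70-20c_1+6c_2-2c_3$. They equal $7$ and $6$ in types $D_4$ and $A_4$, and $4$ and $2$ in types $B_3$ and $C_3$. So $X$ is not pure.
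\end{proof}

\subsection{Proof of Theorem \ref{class}}
Suppose that $X$ is pure and $\g$ has rank at least three. Let $L\supset T$ be a Levi subgroup and $x\in\La$. After conjugating by $W$ we may assume that $L$ is standard. By Lemma \ref{rec}(5) the flag variety $Lx$ is then pure. It belongs to the restriction of $x$ to the root system of $L$. So no such restriction has the type of one of the cases in Lemmas \ref{neg} and \ref{lef}.

\emph{Type $A_n$.} We may restrict to any subset of the coordinates. Let $a_1,\dots,a_r$ be the multiplicities of the distinct entries of $\lambda_0$, in decreasing order of the entries. The case $1100$ shows that at most one $a_i$ exceeds $1$, and the case $2110$ shows that it is $a_1$ or $a_r$. After applying the diagram automorphism we may assume $a_1=\dots=a_{r-1}=1$. For $r=2$ and $r=3$ we are in (b) and (c). For $r\ge4$ the case $32100$ forces $a_r=1$. Then Lemma \ref{lef} forces $r=4$, which is (d).

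\emph{Types $B_n$ and $C_n$.} If $\lambda_0$ has only one non-zero coordinate, we are in (b). Otherwise its restriction to the first three coordinates has the same stabilizer as one of $111$, $110$, $211$, $210$, $221$, $321$. All of these are excluded.

\emph{Type $F_4$.} Write $\lambda_0=\sum c_i\omega_i$, numbering the nodes along the diagram. By the previous case, the restrictions to the nodes $\{1,2,3\}$ and $\{2,3,4\}$ force $c_2=c_3=0$. If $c_1\neq0$, the restriction of $s_1\lambda_0$ to $\{2,3,4\}$ is dominant with a non-zero coefficient at node $2$, so it is excluded. The case $c_4\ne0$ is symmetric.

\emph{Types $D_n$ and $E_n$.} Since $\La$ spans $\mathfrak t^*$, some $x\in\La$ has non-zero restriction to a Levi subgroup of type $D_4$. So it suffices to exclude every non-zero dominant weight in type $D_4$. Call a node marked if the weight has a non-zero coefficient there. If all nodes are marked, Lemma \ref{lef} applies. If the centre is marked and two leaves are not, these three nodes give the case $1100$. If the centre is unmarked and two leaves are marked, they give the case $2110$. Up to triality the remaining weights are $(c,0,0,0)$ and $(c,c,c',c'')$ with $c>c'>|c''|$. Their restrictions to the subsystem $D_3=A_3$ on the first three coordinates have types $1100$ and $2110$ respectively.

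Hence only the cases (a)--(d) remain, and these are pure. \qed

\end{document}
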